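\documentclass[twocolumn,prb,aps,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\varepsilon}
\newcommand{\Tes}{T_\text{ES}}
\newcommand{\near}{\text{near}}
\newcommand{\midr}{\text{mid}}
\newcommand{\tail}{\text{tail}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Exact gap edges, unpaired electrons, and an Efros-Shklovskii law for pair breaking in periodic arrays of superconductor grains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In an insulating array of superconducting grains, charge is carried both by single electrons and by Cooper pairs. Simulations of metastable states have related their densities of states through the effective charges $e$, $\sqrt2e$, and $2e$. Here we derive exact results for the true ground state and for thermal equilibrium, uniformly in the size of the array. We find a relation between the two densities of states that holds at every superconducting gap $\Delta$. We also prove that their hard gaps are exactly those of an isolated grain: at a small energy $\e$ above its edge, each density is at least $\exp[-C\ln^2(1/\e)]$ in two dimensions and $\exp(-C/\e)$ in three. Unpaired electrons survive in the ground state precisely until $\Delta$ reaches the charging energy. At this point the charge $\sqrt2e$ is exact for the density of states, but not for the hops that break pairs. In two dimensions the equilibrium rate of these hops obeys an Efros-Shklovskii law with the exact characteristic temperature $8e^2/\kappa\xi$.
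\end{abstract}
\maketitle

\section{Introduction}

An array of superconducting grains can be an insulator even though the electrons within each grain are paired \cite{RMP}. When tunneling between grains is weak, two energies control its behavior. One is the charging energy $E_c=e^2/\kappa D$ of a grain of diameter $D$ in a medium with dielectric constant $\kappa$. The other is the gap $\Delta$, which is the price of an odd electron number \cite{Averin}. Impurities give each grain a random offset charge \cite{Zhang}, so that the array becomes a Coulomb glass in which single electrons and pairs can both hop \cite{Lopatin}.

In a Coulomb glass the density of ground states (DOGS) is depleted near the Fermi level, and hopping follows the Efros-Shklovskii (ES) law \cite{ES}
\be
\exp[-(\Tes/T)^{1/2}],\qquad k_B\Tes=\beta e^2/\kappa\xi ,
\label{eq:ES}
\ee
where $\xi$ is the localization length and $\beta$ is found numerically. Stability against many-electron rearrangements is expected to deplete the DOGS further \cite{Efros}. In three dimensions, Baranovskii, Shklovskii, and Efros \cite{BSE,ESS} estimated that the polaron cloud of an added electron suppresses the DOGS at energy $\e$ by the factor $\exp[-\text{const}/\e\ln^{7/4}(1/\e)]$.

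The effect of pairing was studied by Mitchell \emph{et al.} \cite{Mitchell} for a lattice Coulomb glass, and by Chen, Skinner, and Shklovskii \cite{CSS} for a grain array. Both groups simulated states that are stable against one- and two-electron moves. They found a hard gap in the pair DOGS $g_2$ at $\Delta<E_c$ and in the single-electron DOGS $g_1$ at $\Delta>E_c$. At $\Delta=E_c$, $g_1$ is that of a normal array with charge $\sqrt2e$. In Ref.\ \onlinecite{CSS} the total $g_1$ and $g_2$ are mapped onto each other at $\Delta=0$ and $\Delta\ge E_c$, and the charge $\sqrt2e$ is also used to describe hopping.

These works leave open whether the picture holds in the true ground state. A stability criterion can forbid a state, but it cannot show that an allowed state occurs. If the neighbors of a grain always polarized by some finite amount, both hard gaps would be wider, and unpaired electrons would disappear before $\Delta$ reached $E_c$.

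In this paper we settle this question by bounding the DOGS from below. We measure energies and $k_BT$ in units of $E_c$ and lengths in units of $D$. In $d$ dimensions we define
\be
L(\e)=\ln^2(1/\e)\ \ (d=2),\qquad L(\e)=1/\e\ \ (d=3).
\ee
We write $x_+=\max(x,0)$. The letters $C$, $\e_0$, $r_0$ denote positive constants that do not depend on $\Delta$, $T$, or the size of the array.

Our first result is that at $T=0$ the lower edges of $g_1$ and $g_2$ are exactly $E_1=(\Delta-1)_+$ and $E_2=2(1-\Delta)_+$, with
\be
g_{1,2}(E_{1,2}+\e)\ge e^{-CL(\e)}\qquad(0<\e<\e_0).
\label{eq:edges}
\ee
Second, the fraction $\nu$ of odd grains in the ground state is zero at $\Delta\ge1$ and positive at every $\Delta<1$. For small $\delta=1-\Delta$, in a square or cubic array wider than $1/\delta$,
\be
e^{-CL(\delta)}\le\nu\le C\delta^d .
\label{eq:nu}
\ee
Third, the equilibrium probability $P_{ij}$ that two grains at a distance $r\ge r_0$ are both odd satisfies, for every $\e<\e_0$,
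\be
e^{-(u_++2\e)/T-CL(\e)}\le P_{ij}\le e^{-u_+/T},
\label{eq:Pij}
\ee
where
\be
u=2\Delta-2+1/r .
\ee
Thus near the critical point unpaired electrons repel by the bare Coulomb law, whatever the charges of their grains. In a two-dimensional (2d) array this leads to Eq.\ (\ref{eq:ES}) for the rate of pair breaking, with $\beta=8$ exactly. We also extend the mapping between $g_1$ and $g_2$ to all $\Delta$. To our knowledge, neither the lower bounds nor an exact value of $\beta$ have been derived before.

The paper proceeds as follows. Section \ref{sec:model} defines the model. Section \ref{sec:results} obtains our results from one inequality, which is proved for 2d arrays in Sec.\ \ref{sec:rigid} and for three-dimensional (3d) arrays in Sec.\ \ref{sec:3d}. Section \ref{sec:tunneling} discusses tunneling, and Sec.\ \ref{sec:conclusion} concludes.

\section{Model} \label{sec:model}

We use the model of Ref.\ \onlinecite{CSS}. Grains occupy $\mathcal N$ sites of a square or cubic lattice with unit spacing, and we regard the square lattice as a plane in $\mathbb Z^3$. Grain $i$ holds $N_i$ electrons and has charge $q_i=Q_i-N_i$ in units of $e$. The offsets $Q_i$ are independent and uniform on $[0,2)$. The energy is
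\be
H=qKq+\Delta\sum_i[N_i\text{ odd}],
\label{eq:H}
\ee
with $K_{ii}=1$ and $K_{ij}=1/(2r_{ij})$. The bracket is $1$ if its condition holds and $0$ otherwise. A term $-\Delta\sum_iN_i$ has been absorbed into the Fermi level, which is fixed by a reservoir. By the ground state we mean the absolute minimum of $H$.

Let $\phi=Kq$ and $\sigma_i=(-1)^{N_i}$. Adding $m_i$ electrons to each grain $i$ costs
\be
E(m)=mKm-2m\cdot\phi+\Delta\sum_i\sigma_i[m_i\text{ odd}].
\label{eq:Em}
\ee
In particular, one electron costs $1+\sigma_i\Delta-2\phi_i$ and a pair costs $4-4\phi_i$. We define $g_1$ and $g_2$ as the probability densities of these two energies, averaged over grains and disorder. The hole branches are their mirror images.

The joint distribution of $\phi$ and $\sigma$, averaged over disorder and thermal fluctuations, can be written down exactly. The map $(Q,N)\to(q,\sigma)$ is one-to-one and preserves volume, so the density is
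\be
\mathcal P(\phi,\sigma)=\frac{1}{2^{\mathcal N}\det K}\Big[\sum_m e^{-E(m)/T}\Big]^{-1}.
\label{eq:P}
\ee
At $T=0$ the last factor is $1$ if all $E(m)\ge0$ and $0$ otherwise. For $\Delta=0$ this is the familiar uniform distribution on the Voronoi cell of a lattice \cite{Conway}. Equation (\ref{eq:P}) holds for any positive definite $K$ and for grain-dependent gaps.

We also need some properties of $K$. Writing $1/r$ as an integral over Gaussians gives its Fourier transform on the infinite lattice,
\be
K(k)=1+\frac1{\sqrt\pi}\int_0^\infty\Big[\prod_{\mu=1}^d\vartheta(k_\mu,t)-1\Big]dt ,
\label{eq:Kk}
\ee
where $\vartheta(k,t)=\sum_ne^{-t^2n^2+ikn}$. By Jacobi's product formula, $\vartheta$ is positive and is smallest at $k=\pi$. Hence $K(k)$ is smallest at the corner of the Brillouin zone, as in the proof of Born's conjecture \cite{Born}. For $d=3$ this minimum is $1-\alpha/2$, where $\alpha=1.7475\ldots$ is the Madelung constant of NaCl. Every array is a subset of $\mathbb Z^3$, so as a quadratic form
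\be
K\ge\lambda\equiv0.126 .
\label{eq:lambda}
\ee

Poisson summation gives $\vartheta\ge(\sqrt\pi/t)e^{-k^2/4t^2}$. The range $|k|<t<2|k|$ in Eq.\ (\ref{eq:Kk}) therefore raises $K(k)$ above its minimum by at least $|k|^{1-d}/C-C$. It follows that $1/K(k)\le C|k|^{d-1}$, which has two consequences. First, any charge distribution $m$ on the array is the divergence of a field $J$ on the bonds $b$ of $\mathbb Z^3$ with
\be
\sum_bJ_b^2\le C\,mKm .
\label{eq:J}
\ee
One can take for $J$ the gradient of the solution of the lattice Poisson equation. Second, for any potential $v$ on the array and any extension of it to $\mathbb Z^d$,
\be
vK^{-1}v\le C\sum_{\mu=1}^d\int|k_\mu|^{d-1}|\hat v(k)|^2\,d^dk .
\label{eq:cap}
\ee
This is because $vK^{-1}v=\max_m(2v\cdot m-mKm)$, and the maximum over real $m$ can only grow when $m$ is allowed on the whole lattice.

\section{Results} \label{sec:results}

At every $\Delta$ and $T$ the two DOGS are related by
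\begin{align}
g_1(E)+g_1(2-E)={}&2g_2(2E+2-2\Delta)\nonumber\\
&+2g_2(2E+2+2\Delta).
\label{eq:relation}
\end{align}
To see this, note that at fixed $\sigma$ the density (\ref{eq:P}) is even in $\phi$. It is also log-concave, being the reciprocal of a sum of exponentials of linear functions. Marginals of a log-concave function are log-concave \cite{Prekopa}. Let $p_e(x)$ and $p_o(x)$ be the contributions of even and odd grains to the density of $x=2\phi_i$. Each is a sum of even log-concave functions, so it is even and does not increase with $|x|$. From Eq.\ (\ref{eq:Em}),
\begin{align}
g_1(E)&=p_e(E-1-\Delta)+p_o(E-1+\Delta),\label{eq:g1}\\
2g_2(E)&=p_e(E/2-2)+p_o(E/2-2),\label{eq:g2}
\end{align}
and substitution gives Eq.\ (\ref{eq:relation}). The single symmetric peak of the normal ``triptych'' \cite{triptych} thus splits into two symmetric peaks, centered at $1\pm\Delta$.

The upper bounds in Eqs.\ (\ref{eq:nu}) and (\ref{eq:Pij}) hold for every realization of the disorder. They follow because $\phi$ cancels from $E(m)+E(-m)$. For an odd grain,
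\be
E(e_i)+E(-e_i)=2(1-\Delta),
\label{eq:one}
\ee
where $e_i$ is a unit vector. For two odd grains,
\be
E(e_i-e_j)+E(e_j-e_i)=-2u .
\label{eq:two}
\ee
By Eq.\ (\ref{eq:two}), the Gibbs weight of a state with both grains odd is $e^{-u/T}$ times the geometric mean of the weights of two states with both grains even. Bounding this by the arithmetic mean and summing over states gives $P_{ij}\le e^{-u/T}$. In the ground state Eq.\ (\ref{eq:two}) requires $u\le0$. Odd grains are then at least $1/(2\delta)$ apart, so that $\nu\le C\delta^d$.

Equation (\ref{eq:one}) excludes odd grains from the ground state at $\Delta>1$. At $\Delta=1$ it requires $\phi_i=0$, which has zero probability. When all $N_i$ are even, $H$ is four times the energy of a normal array with offsets $Q/2$, and $\phi$ is twice the potential in that array. The scaling relations of Refs.\ \onlinecite{Mitchell,CSS}, including the charge $\sqrt2e$, are therefore exact for the true ground state.

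The same considerations forbid states below the edges. Stability against one electron gives $2\phi_i\le1+\Delta$, and stability against a pair gives $2\phi_i\le2$. Hence
\be
2\phi_i\le X\equiv\min(2,1+\Delta).
\ee
Since all grains are even at $\Delta>1$, this shows that $g_{1,2}$ vanish below $E_{1,2}$.

All of our lower bounds come from the following statement. Let $I$ consist of one grain, or of two grains at a distance $r\ge r_0$, and let $K_I$ be the corresponding block of $K$. Consider $I$ as an \emph{isolated} cluster with gap $\Delta$ and Coulomb matrix $(1-\e)K_I$, where $\e<\e_0$. Choose any charges $q_I$ and parities $\sigma_I$ for it. Let $U$ be the energy of this state above the cluster's ground state at the same offsets. Then in the \emph{full} array
\be
\text{Prob}(I\text{ has parities }\sigma_I)\ge e^{-U/T-CL(\e)} .
\label{eq:key}
\ee
If $U=0$, this holds also at $T=0$, without the term $U/T$. In that case, for $I=\{i\}$, the same bound holds with the added requirement
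\be
|2\phi_i-2(1-\e)q_i|\le\e .
\label{eq:extra}
\ee
In other words, the rest of the array fails to screen the cluster with probability at least $e^{-CL(\e)}$. We prove this in Sec.\ \ref{sec:rigid} and now apply it to three states.

First take an even grain with $2(1-\e)q_i=\min(2-2\e,\,1-\e+\Delta)$. It is stable against one electron and against a pair, and larger changes cost more, so $U=0$. By Eq.\ (\ref{eq:extra}), $2\phi_i$ lies between $X-3\e$ and $X$ with probability at least $e^{-CL(\e)}$. Since $p_e$ is monotonic, $p_e(X-3\e)\ge e^{-CL(\e)}/3\e$. Equations (\ref{eq:g1}) and (\ref{eq:g2}) then give Eq.\ (\ref{eq:edges}), after a rescaling of $\e$.

Next take an odd grain with $q_i=0$. Here $U=0$ whenever $\e\le\delta$. This shows that $\nu$ is bounded away from zero at every $\Delta<1$, and it gives the lower bound in Eq.\ (\ref{eq:nu}).

Finally take two odd grains with $q_I=0$. Making one of them even lowers the energy by at most $\Delta-1+\e$. Making both even lowers it by at most $2\Delta-(1-\e)(2-1/r)$. Thus $U\le u_++2\e$, which completes Eq.\ (\ref{eq:Pij}).

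We now turn to hopping. At $\Delta\ge1$, let $E^0_{ij}$ be the cost of moving an electron from $i$ to $j$ in the ground state of the normal array with offsets $Q/2$. By Eq.\ (\ref{eq:Em}), moving a pair in the superconducting array costs $4E^0_{ij}$, as expected for a charge $2e$. Moving one electron costs
\be
E_{ij}=2E^0_{ij}+2(\Delta-1)+1/r_{ij}.
\ee
A charge $\sqrt2e$ at $\Delta=1$ would give only the first term. Reference \onlinecite{Mitchell} noted that single-electron moves are the less dangerous ones for stability. We show next that the extra term has a kinetic consequence that can be computed exactly.

Let an electron hop over a distance $r$ with energy change $E$ at the Miller-Abrahams rate \cite{MA} $e^{-2r/\xi}\min(1,e^{-E/T})$. Let $\Gamma$ be the disorder-averaged equilibrium rate of hops that turn a given bulk grain $i$, and any other grain, from even to odd. Each such hop breaks one Cooper pair. For a 2d array, as $T\to0$ at fixed $\xi$, and for all $\Delta\ge1-(T/2\xi)^{1/2}$,
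\be
\ln\Gamma=-\frac{2(\Delta-1)}{T}-\Big(\frac{8}{\xi T}\Big)^{1/2}+O(\ln^2T).
\label{eq:Gamma}
\ee
At $\Delta=1$, with units restored, this is Eq.\ (\ref{eq:ES}) with
\be
k_B\Tes=8e^2/\kappa\xi .
\ee

Equation (\ref{eq:Gamma}) is derived as follows. By detailed balance, $\Gamma$ equals the rate of recombination. Two odd grains can recombine by a hop in either direction, so their total rate is at most $2e^{-2r/\xi}$. If $u\ge0$, Eq.\ (\ref{eq:two}) shows that one of the two hops does not raise the energy, so the rate is at least $e^{-2r/\xi}$. Therefore
\be
\sum_{j:\,u\ge0}e^{-2r_{ij}/\xi}P_{ij}\le\Gamma\le2\sum_je^{-2r_{ij}/\xi}P_{ij}.
\label{eq:sandwich}
\ee

The exponent $2r/\xi+1/rT$ has its minimum $(8/\xi T)^{1/2}$ at $r_T=(\xi/2T)^{1/2}$. On the right of Eq.\ (\ref{eq:sandwich}) we use $P_{ij}\le e^{-u/T}$. There are of order $r_T^d$ terms with $r\le2r_T$, and the remaining terms decay exponentially. The sum thus exceeds $\exp[-2(\Delta-1)/T-(8/\xi T)^{1/2}]$ by at most a power of $1/T$. On the left we keep one grain at the distance $\lfloor r_T\rfloor$, where $u\ge0$ by our condition on $\Delta$. Rounding $r_T$ changes the exponent by $O(1/\xi)$. The lower bound in Eq.\ (\ref{eq:Pij}) with $\e=T$ then gives Eq.\ (\ref{eq:Gamma}).

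\section{Rigid surroundings} \label{sec:rigid}

In this section we prove Eqs.\ (\ref{eq:key}) and (\ref{eq:extra}). The method is to write the array as the sum of two auxiliary arrays. At $T=0$ it rests on the elementary fact that the Voronoi cell of a sum of quadratic forms contains the sum of their cells \cite{Erdahl}. The work lies in choosing the two forms.

We will construct a set $B\supset I$ of at most $C$ grains and a splitting $K=K^{(1)}+K^{(2)}$. Array 1 has the matrix $K^{(1)}$ and the gap $\Delta$ outside $B$ only. Array 2 has the matrix $K^{(2)}$, the gap $\Delta$ on $B$ only, and zero offsets outside $I$. They will have three properties.
\begin{enumerate}
\item[(a)] The $I$ block of $K^{(2)}$ is $(1-\e)K_I$.
\item[(b)] For any offsets on $I$, array 2 has the same ground state energy as the isolated cluster.
\item[(c)] $K^{(1)}>0$ and $\det K^{(1)}\ge e^{-CL(\e)}\det K$.
\end{enumerate}

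These properties are sufficient. Place array 2 in the state $(q_I,\sigma_I)$, with all other grains neutral and even, and let $w$ be its potential. By (a) and (b), every excitation of this state has $E^{(2)}(m)\ge-U$. Equation (\ref{eq:Em}) is linear in $K$, $\phi$, and the gaps. For every $\sigma$ that agrees with this state on $B$, we therefore have
\[
E(m;\phi+w,\sigma)\ge E^{(1)}(m;\phi,\sigma)-U .
\]
By Eq.\ (\ref{eq:P}),
\be
\mathcal P(\phi+w,\sigma)\ge e^{-U/T}\frac{\det K^{(1)}}{\det K}\,\mathcal P^{(1)}(\phi,\sigma).
\ee
The density $\mathcal P^{(1)}$ does not depend on the parities in $B$. Integrating it over $\phi$ and summing over the other parities gives $2^{-|B|}$. With (c), this proves Eq.\ (\ref{eq:key}). At $T=0$, stability of array 1 requires $|2\phi_i|\le K^{(1)}_{ii}=\e$. Since $w_i=(1-\e)q_i$, Eq.\ (\ref{eq:extra}) follows.

\emph{Separation of scales.} Write a charge vector as $m=(m_I,n)$, where $n$ lies outside $I$. For $a\in I$ let $f_a(j)=1/(2r_{aj})$ and $\psi_a=f_a\cdot n$. Completing the square gives
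\be
mKm=yK_Iy+nK'n,\qquad y=m_I+K_I^{-1}\psi .
\label{eq:square}
\ee
Here $nK'n$ is the minimum of $mKm$ over real $m_I$, and $K'^{-1}$ is a block of $K^{-1}$. It follows that $K'\ge\lambda$. Moreover, any form that does not involve $m_I$ and is bounded by $cK$ is also bounded by $cK'$.

For integer $s$, let $h_s(z)$ be the piecewise linear function that equals $2^{-s}$ at $z=2^{-s}$ and vanishes outside the interval from $2^{-s-1}$ to $2^{-s+1}$. Then $\sum_sh_s(z)=z$ for $z>0$. The potential $v_s=h_s(f_a)$ is at most $2^{-s}$, has gradient at most $C4^{-s}$, and is supported in the shell $2^{s-2}<r_{aj}<2^s$. We split
\[
\psi_a=\psi_a^\near+\psi_a^\midr+\psi_a^\tail
\]
into the contributions of $s<s_0$, of $s_0\le s\le s_1$, and of $s>s_1$. We fix $\eta=10^{-3}$. The remaining parameters will be chosen in this order: a small $\theta$ (a power of $1/2$), then $s_0$, then $r_0$, and finally $R=2^{s_1}$. Only $R$ depends on $\e$.

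\emph{The tail.} The tail potential vanishes within a distance $R/2$ of $a$ and is at most $1/R$. Its gradient is at most $C/r_{aj}^2$, so its squared gradients sum to at most $C/R$ over $\mathbb Z^3$. This remains true if we set it to zero on the other grain of $I$. Summation by parts and Eq.\ (\ref{eq:J}) give $(\psi^\tail_a)^2\le(C/R)\,nK'n$. With $\tau=K_I^{-1}\psi^\tail$, we can therefore choose $R$ of order $1/\e$ so that
\be
(2/\e)\,\tau K_I\tau\le\eta\,nK'n .
\label{eq:tail}
\ee

\emph{The middle range.} Here we use the fact that charge is quantized. For each $s$, tile $\mathbb Z^3$ by cubes of side $\ell=\theta2^s$, with a uniformly random shift. For each cube and each level $t>0$, let $A$ be the set of sites in the cube where $v_s>t$. Writing $m(A)$ for the total charge in $A$, define the quadratic form
\be
G_a=\sum_{s=s_0}^{s_1}\Big\langle\sum_{\text{cubes}}\int_0^\infty m(A\setminus I)^2\,dt\Big\rangle ,
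\label{eq:G}
\ee
where the average is over shifts. The same expression without the square equals $\psi^\midr_a$. An integer never exceeds its square in absolute value, so
\be
|\psi_a^\midr|\le G_a\qquad\text{for integer }n .
\label{eq:Gint}
\ee

The form $G_a$ is small compared with $K'$. Each $A$ is the intersection of a cube with a spherical shell, so it meets a lattice line in at most two intervals. Its boundary $\partial A$ thus has at most $12\ell^2$ bonds, and Gauss's law gives
\[
m(A)^2\le12\ell^2\sum_{b\in\partial A}J_b^2 .
\]
A bond inside a cube belongs to $\partial A$ for a range of $t$ of length at most $C4^{-s}$. A bond joins two cubes with probability $1/\ell$, and it is then counted for a total range of at most $2^{1-s}$. At scale $s$, the coefficient of $J_b^2$ is therefore at most
\[
12\ell^2\,(C4^{-s}+2^{1-s}/\ell)\le C\theta .
\]
It vanishes unless $b$ touches the shell, and each bond touches at most three shells.

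It remains to remove from $A$ the second grain $a'$ of $I$, if there is one. We use $m(A\setminus I)^2\le2m(A)^2+2m_{a'}^2[a'\in A]$. The last term contributes at most $2f_a(a')m_{a'}^2=m_{a'}^2/r$. Equations (\ref{eq:lambda}) and (\ref{eq:J}) now give $G_a\le(C\theta+1/\lambda r_0)K'$. For small $\theta$ and large $r_0$,
\be
4\sum_aG_a\le\eta K' .
\label{eq:Gsmall}
\ee

We also need the trace of $K'^{-1}G_a$. It is obtained from Eq.\ (\ref{eq:G}) by replacing $m(A\setminus I)^2$ with $vK^{-1}v$, where $v$ is the indicator of $A\setminus I$. In a 2d array this set meets at most $\ell$ lines in each direction, each in at most three intervals. For one interval of length at most $\ell$, $\int|k||\hat v|^2dk\le C\ln2\ell$. Equation (\ref{eq:cap}) then gives $vK^{-1}v\le C\ell\ln2\ell$. At most $C\theta^{-2}$ cubes meet the shell within the plane, and $t\le2^{-s}$. Hence
\be
\tr K'^{-1}G_a\le C\sum_{s\le s_1}\theta^{-2}2^{-s}\ell\ln2\ell\le C\ln^2R ,
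\label{eq:trace}
\ee
where the sum starts at $s_0$. This is the only step that depends on $d$.

\emph{The near range.} Let $B_a$ be the ball of radius $2^{s_0}$ about $a$ in $\mathbb Z^3$, with its center removed. Let $B$ consist of $I$ and the grains in these balls. Define $S_a$ as the lowest Coulomb energy of a real charge distribution on $\mathbb Z^3$ that coincides with $n$ on $B_a$, taking $n=0$ off the array. It is a quadratic form, whose matrix is the inverse of the $B_a$ block of the infinite-lattice $K^{-1}$.

The analogous form for the union of the balls is bounded by $K'$. The elements of $K^{-1}$ tend to zero with distance, because $1/K(k)$ is bounded. Hence the two balls decouple as $r\to\infty$, and for large $r_0$
\be
\sum_aS_a\le(1+\eta)K' .
\label{eq:Ssmall}
\ee

For large $s_0$ and all integer $n$ we claim that
\be
(1-5\eta)S_a\ge\min(1/4,\,2|\psi_a^\near|).
\label{eq:near}
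\ee
By Eq.\ (\ref{eq:lambda}), the left side is at least $\frac18\sum_{j\in B_a}n_j^2$. This settles the case where the sum is $2$ or more. If the sum is $0$, both sides vanish. For a single unit charge at $r_{aj}\ge8$ we have $2|\psi^\near_a|\le1/8$, and the claim again holds.

There remain finitely many cases of a single unit charge at $r_{aj}<8$. As $s_0\to\infty$, the minimizing distributions stay bounded in the energy norm. Any weak limit is supported on $a$ and $j$ and has unit charge at $j$. Its energy is thus at least $1-f_a(j)^2\ge3/4$. The norm is weakly lower semicontinuous, so $S_a\ge1/2$ for large $s_0$. This proves Eq.\ (\ref{eq:near}).

\emph{The splitting.} Let $\gamma=1/(2r)$ for two grains and $\gamma=0$ for one. We define
\begin{align}
mK^{(2)}m&=(1-\e)(m_I+\chi)K_I(m_I+\chi)+W,\\
\chi&=K_I^{-1}(\psi^\near+\psi^\midr),\nonumber\\
W&=\sum_a\big[(1-5\eta)S_a+4G_a\big]+2\gamma\sum_{j\in B\setminus I}n_j^2 .\nonumber
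\end{align}
Property (a) holds because $\chi$ and $W$ depend only on $n$.

To prove (b), let $V(Q)$ be the ground state energy of the isolated cluster with offsets $Q$. For any shift $\zeta$ of the offsets,
\be
|V(Q+\zeta)-V(Q)|\le\sum_a\min(V_0,\,2|\zeta_a|),
\label{eq:V}
\ee
where $V_0=\min(1,\frac14+\Delta)$. It is enough to change one offset at a time. Stability against pairs gives $|(K_Iq_I)_a|\le1$, so the slope of $V$ is at most $2$. Also, with the other grain fixed, the energy is $(1-\e)(q_a+\gamma q_{a'})^2+\Delta[N_a\text{ odd}]$ plus a constant. Its minimum over $N_a$ lies between $0$ and $V_0$, as is seen by taking the nearest integer or the nearest even integer. This gives Eq.\ (\ref{eq:V}).

For given integer charges $n$, the lowest energy of array 2 is
\[
V(Q+\chi)+W+\Delta\sum_{j\in B\setminus I}[n_j\text{ odd}].
\]
We must show that this is at least $V(Q)$. By Eq.\ (\ref{eq:V}),
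\begin{align*}
V(Q)-V(Q+\chi)\le{}&\sum_a\min(V_0,2|\psi_a^\near|)\\
&+2\sum_a|\chi_a-\psi_a^\near| .
\end{align*}
Inverting $K_I$ and using Eq.\ (\ref{eq:Gint}), we find
\begin{align*}
\sum_a|\chi_a-\psi_a^\near|&\le2\sum_a|\psi_a^\midr|+2\gamma\sum_a|\psi_a^\near|\\
&\le2\sum_aG_a+\gamma\sum_{j\in B\setminus I}n_j^2 .
\end{align*}
The second sum in the loss is therefore paid for by the terms of $W$ containing $G_a$ and $\gamma$. The first sum is paid for by $S_a$ and the gap. If $n$ has an odd entry in $B_a$, we add $\Delta$ to both sides of Eq.\ (\ref{eq:near}). If all its entries there are even, we apply Eq.\ (\ref{eq:near}) to $n/2$ and multiply by $4$. In both cases we obtain at least $\min(V_0,2|\psi_a^\near|)$. The value $V(Q)$ is attained at $n=0$, so (b) is proved.

To prove (c), note that $m_I+\chi=y-\tau$, and that
\[
(1-\e)(y-\tau)K_I(y-\tau)\le\Big(1-\frac\e2\Big)yK_Iy+\frac2\e\,\tau K_I\tau .
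\]
Subtracting $K^{(2)}$ from Eq.\ (\ref{eq:square}) gives
\[
mK^{(1)}m\ge\frac\e2\,yK_Iy+n(K'-Y)n ,
\]
where $Y$ is the form $W+(2/\e)\tau K_I\tau$. For large $r_0$, the term of $W$ containing $\gamma$ is at most $\eta K'$. Together with Eqs.\ (\ref{eq:tail}), (\ref{eq:Gsmall}), and (\ref{eq:Ssmall}), this gives $0\le Y\le(1-\eta)K'$. Hence $K^{(1)}>0$. The change of variables $m\to(y,n)$ has unit determinant, and $1-x\ge e^{-x/\eta}$ for $0\le x\le1-\eta$. Therefore
\be
\frac{\det K^{(1)}}{\det K}\ge\Big(\frac\e2\Big)^{|I|}\exp\Big(-\frac1\eta\tr K'^{-1}Y\Big).
\ee
Apart from the forms $G_a$, the terms of $Y$ have bounded rank and contribute at most $C$ to the trace. Equation (\ref{eq:trace}) with $R$ of order $1/\e$ completes the proof of (c).

\section{3d arrays} \label{sec:3d}

In a 3d array only Eq.\ (\ref{eq:trace}) changes. The set $A\setminus I$ now meets up to $\ell^2$ lines in each direction, and each interval contributes at most $C$ to $\int k^2|\hat v|^2dk$. Thus $vK^{-1}v\le C\ell^2$. At most $C\theta^{-3}$ cubes meet the shell, so
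\be
\tr K'^{-1}G_a\le C\sum_{s\le s_1}\theta^{-3}2^{-s}\ell^2\le CR .
\ee
This gives $L(\e)=1/\e$ in Eqs.\ (\ref{eq:edges})--(\ref{eq:Pij}).

The exponent in Eq.\ (\ref{eq:edges}) then differs from the polaron estimate of Ref.\ \onlinecite{BSE} only by the factor $\ln^{7/4}(1/\e)$. If that estimate is correct, the power of $\e$ in our bound cannot be improved. In any case, no process involving any number of electrons can make the gap much deeper than that estimate.

For pair breaking we now take $\e=T^{1/2}$ in Eq.\ (\ref{eq:Pij}). Equation (\ref{eq:Gamma}) then holds with an error of at most $CT^{-1/2}$ at small $T$, where $C$ does not depend on $\xi$. At $\Delta=1$, the quantity $\beta=\xi T\ln^2\Gamma$ therefore satisfies
\be
8\le\liminf_{T\to0}\beta\le\limsup_{T\to0}\beta\le8(1+C\xi^{1/2})^2 .
\ee
The ES exponent $1/2$ is exact in 3d as well, and the coefficient tends to $8$ when the localization length is small compared with a grain.

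\section{Tunneling experiments} \label{sec:tunneling}

Reference \onlinecite{CSS} describes how the single-electron tunneling conductance depends on $g_1$. Our results show that $g_1$ also determines two quantities that such an experiment does not probe directly.

The first is the pair DOGS. Let $F(E)=g_1(E)+g_1(2-E)$. For $\Delta>0$, Eq.\ (\ref{eq:relation}) can be solved by iteration:
\be
g_2(E)=\frac12\sum_{n\ge0}(-1)^nF\big(E/2-1+(2n+1)\Delta\big).
\ee
At $T=0$ the sum has finitely many terms. For $0<\Delta<1$, the corresponding relation of Ref.\ \onlinecite{Mitchell} requires $g_1$ to be resolved by site occupancy, whereas this one uses only the total.

The second is the fraction of unpaired electrons. Since $p_e$ and $p_o$ are even, Eq.\ (\ref{eq:g1}) gives
\be
\int Eg_1(E)\,dE=1+\Delta(1-2\nu).
\ee
Both formulas rely only on the symmetry $\phi\to-\phi$. They therefore apply also to metastable states, provided that these are prepared in an electron-hole symmetric way.

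\section{Conclusions} \label{sec:conclusion}

We have obtained exact results for a disordered array of superconducting grains, with all many-electron rearrangements included. The two DOGS are related at every $\Delta$ by Eq.\ (\ref{eq:relation}). Their edges are those of an isolated grain, with the lower bounds of Eq.\ (\ref{eq:edges}). The point $\Delta=E_c$ is the only one at which neither has a hard gap, and it is exactly where unpaired electrons leave the ground state. There the charge $\sqrt2e$ describes the DOGS, while pair breaking is controlled by the bare barrier $e^2/\kappa r$. In 2d the result is the ES law of Eq.\ (\ref{eq:Gamma}), with the coefficient $8$.

Two questions remain open. Equation (\ref{eq:edges}) is one-sided and the two sides of Eq.\ (\ref{eq:nu}) do not meet, so we have not found the precise shape of the DOGS at its edge. Also, $\Gamma$ counts every pair-breaking hop, including those that are promptly reversed. It is not the dc conductivity, to which hops of existing unpaired electrons also contribute. Whether the dc value of $\Tes$ exactly doubles at the critical point, as proposed in Ref.\ \onlinecite{CSS}, is not decided here.

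\end{document}
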